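\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\a{\mathbf{a}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\title[Real spectral locus of the $PT$-symmetric cubic]
{An elementary approach to the real spectral locus
of the $PT$-symmetric cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eremenko and Gabrielov that
the real spectral locus of the $PT$-symmetric cubic oscillator is a
union of disjoint analytic curves, one for each even number of
non-real zeros of the eigenfunction. Their description of the shape
and order of these curves is included. The proof needs no Nevanlinna
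theory, no singular perturbation, and no theorem on reality of the
spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the eigenvalue problem
\begin{equation}\label{problem}
-w''+(z^3-az+\lambda)w=0,\qquad w(\pm i\infty)=0.
\end{equation}
The substitution $u(t)=w(it)$ turns it into the $PT$-symmetric problem
\begin{equation}\label{pt}
-u''+(it^3+iat)u=\lambda u,\qquad u(\pm\infty)=0.
\end{equation}
The {\em real spectral locus} $Z$ consists of those
$(a,\lambda)\in\R^2$ for which a non-zero solution exists.

All eigenvalues are real when $a\geq0$. This is due to Dorey, Dunning
and Tateo \cite{DDT} for $a=0$, and to Shin \cite{Shin2} in general.
Computations of Delabaere and Trinh \cite{DT} showed that the
eigenvalues merge in pairs as $a$ decreases. Eremenko and Gabrielov
\cite[Theorem 4.1]{EG} proved that the points of $Z$ whose
eigenfunctions have $2n$ non-real zeros form a single analytic curve
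$\Gamma_n$, and that over $a\geq0$ this curve consists of two graphs
lying below those of $\Gamma_{n+1}$.

Their proof constructs $\Gamma_n$ by Nevanlinna's theorem from cell
decompositions of the plane, and classifies the relevant trees to see
that nothing is missed. The curves are then located by means of Shin's
theorem and a singular perturbation to the harmonic oscillator, during
which one has to follow the degeneration of Riemann surfaces. Later
Giachetti and Grecchi \cite{GG} studied the merging of eigenvalues by
a semiclassical analysis of zeros.

Here we derive the whole theorem from the classical asymptotics of
subdominant solutions and elementary function theory. There are three
observations. By Liouville's theorem, $Z$ is smooth and has no closed
components. By Montel's theorem, a component can go to infinity only
with $a\to+\infty$. By the argument principle, for each $a\geq0$
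exactly two real eigenvalues have eigenfunctions with $2n$ non-real
zeros. Since every component has two ends, there is exactly one
component for each $n$.

Each step has predecessors. That Stokes multipliers are local
coordinates goes back to Sibuya \cite{Sibuya} and Bakken \cite{Bakken};
we prove the case we need by an argument familiar from isomonodromy
theory. Zero-free regions are obtained from Hille's Green transform
\cite{Hille}; for the cubic, compare Shin \cite{Shin1}, Trinh
\cite{Trinh1}, and Grecchi and Martinez \cite{GM}. The idea of bounding
an eigenvalue through the number of zeros is used in \cite{GM}, where
it is credited to Loeffel and Martin; we replace the WKB analysis of
\cite{GM} by a normal family argument. Monotonicity of our phase
$\theta$ was obtained by Trinh \cite{Trinh2} from Hadamard's
factorization, following \cite{DDT,Shin2}, and Ramond \cite{Ramond}
recently used such a phase to count eigenvalues. We obtain the
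monotonicity from a Wronskian identity, and use $\theta$ to count zeros
of eigenfunctions.

Section 2 deals with the local structure of $Z$, and Section 3 with the
location of zeros. The theorem is stated and proved in Section 4.
Section 5 is a supplement, not used in that proof: it shows that the
Green transform also gives the continuity theorems
\cite[Theorems 2.3, 2.4]{EG}. The quartic families of \cite{EG} are not
treated here.
\vspace{.1in}

Notation and conventions.

1. We put $Q(z)=z^3-az+\lambda$ and $W(f,g)=fg'-f'g$.
In Sections 2--4, a {\em solution} is a non-zero solution of $y''=Qy$.
Its zeros are simple.

2. A dot denotes the derivative with respect to the parameters
$(a,\lambda)$ in a direction $(\dot a,\dot\lambda)$.

\section{Subdominant solutions and the spectral locus}

We use one result from the literature, the cubic case of
\cite[Theorems 6.1, 7.2]{Sibuya}.
Let $F(z)=\frac25z^{5/2}-az^{1/2}$.
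{\em There is a unique solution $Y(z,a,\lambda)$, entire in all three
variables, such that
$$Y\sim z^{-3/4}e^{-F},\qquad Y'\sim-z^{3/4}e^{-F},\qquad z\to\infty,$$
uniformly in closed subsectors of $|\arg z|<3\pi/5$ and for
$(a,\lambda)$ in compact subsets of $\C^2$.}

Let $\omega=e^{2\pi i/5}$. For $j\in\Z$, the function
$$y_j(z)=e^{-3\pi ij/10}\,
Y(\omega^{-j}z,\omega^{-2j}a,\omega^{-3j}\lambda)$$
is a solution. In the sector $|\arg z-2\pi j/5|<3\pi/5$, with powers of
$z$ defined by this value of $\arg z$, and with the same uniformity,
\begin{equation}\label{asy}
y_j\sim z^{-3/4}e^{-(-1)^jF},\qquad
y_j'\sim-(-1)^jz^{3/4}e^{-(-1)^jF}.
\end{equation}
The relative errors are holomorphic in $(a,\lambda)$, so by Cauchy's
inequality their derivatives in $(a,\lambda)$ also tend to zero. Thus
\begin{equation}\label{dot}
\dot y_j/y_j=(-1)^j\dot a z^{1/2}+o(1),\qquad
\dot y_j'/y_j'=(-1)^j\dot a z^{1/2}+o(1).
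\end{equation}

By (\ref{asy}), $W(y_j,y_{j+1})=2(-1)^j$. Hence
$W(y_j,y_{j+1}-y_{j-1})=0$, that is,
\begin{equation}\label{rec}
y_{j+1}=y_{j-1}+s_jy_j.
\end{equation}
The {\em Stokes multipliers} $s_j$ are entire functions of
$(a,\lambda)$. As $y_{j+5}=iy_j$, we have $s_{j+5}=s_j$.
Expressing both sides of $y_{j+3}=iy_{j-2}$ in the basis $y_j,y_{j+1}$
by (\ref{rec}), and comparing the coefficients of $y_j$, we get
\begin{equation}\label{pent}
s_{j+2}=i(1+s_{j-1}s_j).
\end{equation}

From now on $a$ and $\lambda$ are real. Uniqueness of $Y$ gives
\begin{equation}\label{sym}
\overline{y_j(\overline z)}=y_{-j}(z),\qquad
\overline{s_j}=-s_{-j}.
\end{equation}
On every vertical line, $y_{\pm1}$ and $y_{\pm1}'$ tend to zero as
$\im z\to\pm\infty$, while $y_0$ tends to infinity. So $\lambda$ is an
eigenvalue exactly when $y_1$ and $y_{-1}$ are proportional, and
$$Z=\{(a,\lambda)\in\R^2:s_0=0\}.$$
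We write $w=y_1$ for all values of the parameters. On $Z$, the function
$w=y_1=y_{-1}$ is the eigenfunction, it is real on the real line, and
$s_2=s_3=i$ by (\ref{pent}).

\begin{lemma}\label{smooth}
The set $Z$ is a one-dimensional analytic submanifold of $\R^2$.
Each of its components is the image of a proper analytic embedding
of $\R$.
\end{lemma}

\begin{proof}
Put $\sigma=\im s_0$ and $\tau=\re s_1$. By (\ref{sym}),
$s_0=i\sigma$ and $s_1-s_4=2\tau$. We claim that $d\sigma$ and $d\tau$
are linearly independent at every point of $Z$.

Suppose that $\dot\sigma=\dot\tau=0$ at such a point. Then
$s_0=\dot s_0=0$ and $\dot s_1=\dot s_4$. Differentiating (\ref{pent})
we obtain $\dot s_2=\dot s_3=0$, and then $\dot s_4=-\dot s_1$.
So all $\dot s_j$ vanish, and the $\dot y_j$ satisfy the same
recurrence (\ref{rec}) as the $y_j$. Therefore the entire function
$$E=(-1)^j(y_j\dot y_{j+1}-\dot y_jy_{j+1})$$
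does not depend on $j$. In the sector
$2\pi j/5\leq\arg z\leq2\pi(j+1)/5$ we have
$y_jy_{j+1}\sim z^{-3/2}$, so $E=O(1/|z|)$ by (\ref{dot}).
By Liouville's theorem $E=0$. Thus $\dot y_0=fy_0$ and $\dot y_1=fy_1$
with one meromorphic function $f$. Differentiating $W(y_0,y_1)=2$ gives
$$0=W(fy_0,y_1)+W(y_0,fy_1)=4f.$$
So $\dot y_0=0$, and the equation $\dot y_0''=Q\dot y_0+\dot Qy_0$
shows that $\dot a=\dot\lambda=0$. This proves the claim.

Hence $Z=\{\sigma=0\}$ is a submanifold on which $\tau$ has no critical
points. So $\tau$ is an analytic diffeomorphism of each component onto
an open interval. The inverse map is proper because the component is
closed in $\R^2$.
\end{proof}

\begin{lemma}\label{const}
For $(a,\lambda)\in Z$, the real zeros of $w$ form an infinite set
bounded from above. The number of non-real zeros is finite, even, and
locally constant on $Z$.
\end{lemma}

\begin{proof}
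Here ``large'' means $|z|\geq R$, where one $R$ serves for any given
compact part of $Z$. By (\ref{asy}) with $j=\pm1$, there are no large
zeros in $|\arg z|\leq9\pi/10$. In the remaining sector
$|\arg z-\pi|\leq\pi/10$ we write
$$w=y_3-iy_2=iy_2(g-1),\qquad g=\frac{y_3}{iy_2}=\frac{y_{-2}}{y_2}.$$
In this sector $y_2$ and $y_3$ have no large zeros, and
$g'/g=2/(y_2y_3)\sim2z^{3/2}$. So for large $z=re^{i\alpha}$
$$\frac{\partial}{\partial\alpha}\log|g|=\re\frac{izg'}{g}
=-2r^{5/2}\left(\sin\frac{5\alpha}2+o(1)\right)<0.$$
By (\ref{sym}), $|g|=1$ when $\alpha=\pi$. Thus all large zeros of $w$
are negative. On the negative ray $g'/g\sim-2i|z|^{3/2}$, so $g$ goes
around the unit circle infinitely many times, and $w$ has infinitely
many zeros there.

The zeros in $|z|<R$ are simple, symmetric with respect to the real
line, and continuous in $(a,\lambda)\in Z$. Hence none of them can
enter or leave the real line.
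\end{proof}

\section{Location of zeros}

First we show that large parameters force many non-real zeros.

\begin{lemma}\label{many}
If $(a,\lambda)\to\infty$ in $\R^2$ with $a$ bounded from above, then
the number of zeros of $w$ in the upper half-plane tends to infinity.
If $a$ is fixed and $\lambda\to+\infty$, the same is true in the open
first quadrant.
\end{lemma}

\begin{proof}
Suppose that the number stays bounded along a sequence
$(a_k,\lambda_k)$, and let $w_k$ be the corresponding functions.
We pass to subsequences freely. Put
$$\rho_k=\max\{|a_k|^{1/2},|\lambda_k|^{1/3}\},\qquad
h_k=\rho_k^{-5/2}\to0,\qquad u_k(\zeta)=w_k(\rho_k\zeta).$$
Then $h_k^2u_k''=P_ku_k$, where $P_k\to P=\zeta^3+b\zeta+\mu$ with
$b\geq0$ and $(b,\mu)\neq(0,0)$. Such a cubic has only one real zero,
counting multiplicity, so it has a simple zero $\zeta_*$ in the upper
half-plane. In the second case of the lemma, $\zeta_*=e^{\pi i/3}$.

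The $u_k$ have a bounded number of zeros near $\zeta_*$, and we may
assume that these zeros converge. So there is a small open annulus $A$
centered at $\zeta_*$ in which $u_k\neq0$ for large $k$. The functions
$f_k=h_ku_k'/u_k$ are holomorphic in $A$, and
$$h_kf_k'+f_k^2=P_k.$$

They are locally bounded in $A$. Indeed, suppose that
$f_k(\zeta_k)\to\infty$, where $\zeta_k$ tends to a point of $A$. Then
$U_k(\xi)=u_k(\zeta_k+h_k\xi)/(h_ku_k'(\zeta_k))$ satisfies
$$U_k''=P_k(\zeta_k+h_k\xi)U_k,\qquad U_k(0)\to0,\qquad U_k'(0)=1.$$
So $U_k$ converges locally uniformly to a non-constant function which
vanishes at $0$. By Hurwitz's theorem $u_k$ has a zero in $A$,
contrary to the choice of $A$.

By Montel's theorem, $f_k\to f$ with $f$ holomorphic in $A$ and
$f^2=P$. This is impossible, since $A$ surrounds a single simple zero
of $P$.
\end{proof}

To exclude zeros we use the Green transform: for a solution $y$, along
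a line $z=z_0+re^{i\alpha}$,
\begin{equation}\label{green}
\frac{d}{dr}(y'\overline y)=e^{i\alpha}Q|y|^2+e^{-i\alpha}|y'|^2.
\end{equation}
On a vertical line $z=x+it$, the real part of this identity is
\begin{equation}\label{vert}
\frac{d}{dt}\re(y'\overline y)=t(t^2-3x^2+a)|y|^2.
\end{equation}
For $a\geq0$ we put $\lambda_*(a)=2(a/3)^{3/2}$. The minimum of $Q$ on
$[0,\infty)$ is $Q(\sqrt{a/3})=\lambda-\lambda_*(a)$.

\begin{lemma}\label{free}
Let $a\geq0$.

{\rm(i)} For every real $\lambda$ we have $\re(w'\overline w)<0$ in the
closed sector $\pi/3\leq\arg z\leq2\pi/3$, including its vertex.

{\rm(ii)} If $(a,\lambda)\in Z$, then $\lambda>\lambda_*(a)$, and all
non-real zeros of $w$ have positive real part.
\end{lemma}

\begin{proof}
(i) On the vertical ray going up from a point of the sector,
$\re(w'\overline w)$ strictly increases by (\ref{vert}), and it tends
to zero.

(ii) On the line $z=x+it$ with $x=\sqrt{a/3}$, identity (\ref{green})
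gives
$$\frac{d}{dt}\im(w'\overline w)
=(\lambda-\lambda_*(a)-3xt^2)|w|^2-|w'|^2.$$
The integral over the line is zero, so $\lambda>\lambda_*(a)\geq0$.

By (i) and symmetry, it remains to exclude zeros on the rays
$z=re^{i\alpha}$ with $2\pi/3\leq\alpha<\pi$. For these rays
$\sin\alpha>0$, $\sin2\alpha<0$ and $\sin3\alpha\geq0$.
Put $H(r)=\im(e^{-2i\alpha}w'\overline w)$. Then
$H(0)=-w(0)w'(0)\sin2\alpha<0$ by (i), and by (\ref{green})
$$H'(r)=(r^3\sin2\alpha-\lambda\sin\alpha)|w|^2
-|w'|^2\sin3\alpha\leq0.$$
So $H<0$, and $w\neq0$ on the ray.
\end{proof}

\section{The $PT$-symmetric cubic and eigenfunctions with a given
number of non-real zeros}

Let $\Gamma_n$ be the set of points of $Z$ at which the eigenfunction
has exactly $2n$ non-real zeros.

\begin{theorem}[Eremenko and Gabrielov]\label{main}
The real spectral locus of (\ref{problem}), or of (\ref{pt}), is the
disjoint union of the sets $\Gamma_n$, $n\geq0$. Each $\Gamma_n$ is the
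image of a proper analytic embedding $\R\to\R^2$.

For $(a,\lambda)\in\Gamma_n$, the eigenfunction of (\ref{problem}) has,
besides its $2n$ non-real zeros, infinitely many real zeros, all
contained in a ray $(-\infty,x_0)$.

The map $(a,\lambda)\mapsto a$ makes $\Gamma_n\cap\{a\geq0\}$ a
two-sheeted covering of $[0,\infty)$. If $a\geq0$,
$(a,\lambda)\in\Gamma_n$ and $(a,\lambda')\in\Gamma_{n+1}$, then
$\lambda<\lambda'$.
\end{theorem}

\begin{proof}
The assertions on the union and on the real zeros are contained in
Lemma~\ref{const}.

Let $a\geq0$, and let $\lambda$ be any real number. For large $z$ in
the closed first quadrant, (\ref{asy}) defines a branch
\begin{equation}\label{branch}
\arg w(z)=\im F(z)-\tfrac34\arg z+o(1).
\end{equation}
By Lemma~\ref{free}(i) it extends to the whole closed sector
$\pi/3\leq\arg z\leq\pi/2$. We define the {\em phase}
$$\theta(a,\lambda)=\arg w(0).$$
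It is continuous, because (\ref{branch}) is locally uniform in the
parameters. Being a continuous argument of a non-vanishing analytic
function, it is real analytic.
\vspace{.1in}

{\em Step 1. We have $\partial\theta/\partial\lambda>0$.}

Let the dot stand for $\partial/\partial\lambda$, and let $v$ be the
solution with $v(0)=0$, $v'(0)=1$. From $\dot w''=Q\dot w+w$ we get
$W(v,\dot w)'=vw$. As $v$ is a combination of $y_0$ and $y_1$, the
products $vw'$ and $v'w$ are bounded on the positive imaginary ray.
So $W(v,\dot w)\to0$ along this ray, by (\ref{dot}) with $\dot a=0$.
Integration gives $\dot w(0)=\int_0^{i\infty}vw\,dz$.
Dividing by the constant $wv'-w'v=w(0)$, we obtain
$$\frac{\partial\theta}{\partial\lambda}=\im\frac{\dot w(0)}{w(0)}
=\int_0^\infty\re\left[\left(\frac{v'(it)}{v(it)}
-\frac{w'(it)}{w(it)}\right)^{-1}\right]dt.$$
For $t>0$ we have $\re(v'/v)>0$ by (\ref{vert}), and $\re(w'/w)<0$ by
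Lemma~\ref{free}(i). So the integrand is positive.
\vspace{.1in}

{\em Step 2. Let $\lambda\geq\lambda_*(a)$, and let $N$ be the number
of zeros of $w$ in the open first quadrant. Then
\begin{equation}\label{count}
\theta=2\pi N+\phi,\qquad-\pi<\phi\leq\pi,
\end{equation}
and $(a,\lambda)\in Z$ if and only if $\theta\in\pi\Z$.}

Continue the branch (\ref{branch}) along the real line from $+\infty$
to $0$, passing above any zeros, and let $\phi$ be its value at $0$.
The argument principle in a large quarter-disc gives
$\theta-\phi=2\pi N$.

On $[0,\infty)$ we have $Q\geq0$. For a real solution $y$, the identity
$(yy')'=y'^2+Qy^2$ shows that $yy'$ strictly increases there.
So $y$ has at most one zero on $[0,\infty)$, and $y_0$ has none,
because $y_0y_0'\to0$.

If $s_0\neq0$, then $2i\,\im w=y_1-y_{-1}=s_0y_0$ does not vanish on
$[0,\infty)$. Thus $\arg w$ avoids $\pi\Z$ on this ray. It tends to $0$
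at $+\infty$, so $0<|\phi|<\pi$. If $s_0=0$, then $w$ is real and
$w(0)\neq0$. So $\phi=0$ if $w$ has no positive zero, and $\phi=\pi$ if
it has one.
\vspace{.1in}

{\em Step 3. The part of $Z$ over $a\geq0$.}

For $a=\lambda=0$ we have $w(z)=e^{-3\pi i/10}y_0(z/\omega)$, and
$y_0>0$ on $[0,\infty)$. So $\arg w$ is constant on the ray
$\arg z=2\pi/5$, and (\ref{branch}) gives $\theta(0,0)=-3\pi/10$.
By Lemma~\ref{free}(ii) and Step 2, $\theta$ avoids $\pi\Z$ on the
curve $\lambda=\lambda_*(a)$. Hence
$$-\pi<\theta(a,\lambda_*(a))<0,\qquad a\geq0.$$
On the other hand, $\theta\to+\infty$ as $\lambda\to+\infty$, by
(\ref{count}) and Lemma~\ref{many}.

It now follows from Step 1 that the equation $\theta(a,\lambda)=k\pi$
has exactly one root $\lambda_k(a)>\lambda_*(a)$ for each integer
$k\geq0$, and no such root for $k<0$. The functions
$\lambda_0<\lambda_1<\ldots$ are analytic by the implicit function
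theorem. By Step 2 and Lemma~\ref{free}(ii), they are precisely the
real eigenvalues, and the eigenfunction for $\lambda_k$ has
$2N=2\lfloor k/2\rfloor$ non-real zeros.

Thus $\Gamma_n\cap\{a\geq0\}$ consists of the graphs of $\lambda_{2n}$
and $\lambda_{2n+1}$. This proves the assertions on the covering and
the order.
\vspace{.1in}

{\em Step 4. Each $\Gamma_n$ is a single curve.}

By Lemma~\ref{const}, $\Gamma_n$ is a union of components of $Z$, and
by Lemma~\ref{smooth} each of them is a properly embedded line.
By Lemma~\ref{many}, the set $\Gamma_n\cap\{a\leq c\}$ is bounded for
every $c$. So $a\to+\infty$ at both ends of each component, and the
component meets the line $a=c$ at least twice when $c$ is large.
By Step 3, the whole of $\Gamma_n$ meets this line exactly twice.
Hence $\Gamma_n$ has exactly one component.
\end{proof}

\begin{remark}
Steps 2 and 3 show that for $a\geq0$ the eigenfunction for $\lambda_k$
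has exactly $k$ zeros in the right half-plane. Step 4 shows that $a$ is
bounded from below on $\Gamma_n$. So no $\lambda_k$ has an analytic
continuation along the whole negative ray, as was noted in \cite{EG}.
\end{remark}

\section{Perturbation of the spectrum}

Although we did not need the continuity theorems of \cite{EG}, they too
follow quickly from the Green transform, by the method of Weyl and Sims
\cite{Sims}. Let
$$P(z)=tz^d+\sum_{j=0}^ma_jz^j,\qquad0<m<d,\qquad
p=(t,\a)\in[0,1]\times K,$$
where $K\subset\C^{m+1}$ is a compact set on which $a_m\neq0$.
A ray $L=\{\arg z=\alpha\}$ is {\em admissible} in the sense of
\cite{EG} if, for some $\delta>0$, the following conditions hold
outside a fixed disc for all $p$:

a) the zeros of $P$ satisfy $|\arg z-\alpha|\geq\delta$;

b) $|\arg(e^{2i\alpha}P)|\leq\pi-2\delta$ on $L$.

\noindent
By b), the ray $L$ lies inside a Stokes sector. So a solution of
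$-y''+Py=\lambda y$ tending to zero on $L$ is unique up to a factor
\cite{Sibuya}.

\begin{theorem}\label{pert}
If $L$ is admissible, then $-y''+Py=\lambda y$ has, for all
$(\lambda,p)$, a non-zero solution $y_L$ which tends to zero on $L$, is
entire in $(z,\lambda)$, and is continuous in $(z,\lambda,p)$.
\end{theorem}

For boundary conditions on two admissible rays, the eigenvalues are
therefore the zeros of the entire function
$\lambda\mapsto W(y_{L_1},y_{L_2})$, which depends continuously on $p$
up to $t=0$. Along a continuous branch of eigenvalues, $y_{L_1}$ is a
continuous eigenfunction. These are Theorems 2.3 and 2.4 of \cite{EG}.

\begin{proof}
The function $u(r)=y(re^{i\alpha})$ satisfies $u''=qu$, where
$$q=Atr^d+Br^m+O(r^{m-1}),\qquad A=e^{i(d+2)\alpha},\quad
B=a_me^{i(m+2)\alpha}.$$
Fix $s\geq0$, take $t=sr^{m-d}$, and let $r\to\infty$. Then
$r^{-m}e^{2i\alpha}P(re^{i\alpha}\zeta)\to sA\zeta^d+B\zeta^m$.
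By a) and Hurwitz's theorem $sA+B\neq0$, and by b) this number is not
negative. Also $A\neq-1$, by b) with $t=1$. So the convex hull of
$1,A,B$ does not contain $0$. Let $\overline\gamma$ be its point
nearest to $0$. Then $|\gamma|\leq1$, and the real parts of
$\gamma,\gamma A,\gamma B$ are at least $c=\min_K|\gamma|^2>0$.

Fix $n\geq1$ and let $|\lambda|\leq n+1$. There is $R$, independent of
$(\lambda,p)$, such that $\re(\gamma q)\geq c$ for $r\geq R$, and then
$$\frac{d}{dr}\re(\gamma u'\overline u)\geq c(|u|^2+|u'|^2).$$
So a non-zero solution cannot vanish twice on $[R,\infty)$, and for
$T>R$ there is a unique solution with $u_T(R)=1$, $u_T(T)=0$.
The number $M_T=u_T'(R)$ is continuous in $(\lambda,p)$ and holomorphic
in $\lambda$, and
$$c\int_R^T(|u_T|^2+|u_T'|^2)\,dr\leq|M_T|.$$
For $R<S\leq T$, integrating the constant $W(u_S,u_T)=M_T-M_S$ over
$[R,S]$ gives
$$2c(S-R)|M_T-M_S|\leq|M_S|+|M_T|.$$
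With $S=R+1/c$ this yields the uniform bound $|M_T|\leq3|M_{R+1/c}|$.
Letting $S\to\infty$ we then see that $M_T$ converges uniformly.
The limit $v_n$ of the $u_T$ has $v_n,v_n'\in L^2(R,\infty)$, so it
tends to zero. This solves the problem for $|\lambda|\leq n+1$.

On this disc $v_{n+1}=g_nv_n$, where $g_n(\lambda,p)$ is continuous,
zero-free, and holomorphic in $\lambda$. For $n=1,2,\ldots$ in turn,
divide $v_{n+1}$ by $g_n(0,p)e^h$, where $h$ is a Taylor polynomial in
$\lambda$ of $\log(g_n/g_n(0,p))$. If its degree is large enough, we
achieve $|g_n-1|<2^{-n}$ for $|\lambda|\leq n$ and all $p$.
Then $v_n$ converges locally uniformly to the required solution.
\end{proof}

\end{document}
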